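\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem*{example}{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathcal C}
\newcommand{\Cs}{(\C^k)^*}
\newcommand{\der}{\partial}
\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\spn}{\operatorname{span}}

\begin{document}

\title[Potentials of a family of arrangements: a short proof]
{Potentials of a family of arrangements of hyperplanes: a short proof of locality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Prudhom and Varchenko expressed the residue form and the multiplication in the algebra of
functions on the critical set of a master function through derivatives of two potentials,
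which are explicit sums over elementary subarrangements. We give a short proof of their
theorem, for all arrangements with normal crossings and all unbalanced weights. The proof takes
place in the algebra itself. The Cauchy--Binet formula gives a reproducing kernel for the residue
form, and an iterated Euler identity splits the unit into summands labeled by
elementary subarrangements. The formulas for both potentials follow from this one splitting.
\end{abstract}

\maketitle

\section{Introduction}

The functions on the critical set of the master function of a weighted arrangement form a
Frobenius algebra. Prudhom and Varchenko \cite{PV} discovered that, for arrangements with normal
crossings in $\C^k$, this algebra is assembled from contributions of subarrangements with at most
$2k$ hyperplanes. Their proof passes to a second model of the algebra, the Bethe algebra
acting on singular vectors of the flag space. In this paper we obtain their formulas directly
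from the critical point equations.

\subsection{Statement of results}\label{Sr}
Let $0<k<n$ and $J=\{1,\dots,n\}$. Let $g_j=\sum_{i=1}^k b_j^it_i$, $j\in J$, be nonzero linear
functions spanning $\Cs$. A subset of $J$ is called \emph{independent}, a \emph{basis}, or a
\emph{circuit} if the corresponding functions $g_j$ are linearly independent, form a basis of
$\Cs$, or form a minimal dependent family. For a basis $I$ put $d_I=\det(b^i_j)_{j\in I}$.
Only $d_I^2$ will occur, so $I$ need not be ordered.

A point $x\in\C^n$ gives functions $f_j=g_j+x_j$ and an arrangement $\A(x)$ of hyperplanes
$H_j=\{f_j=0\}$ in $\C^k$, with complement $U$. Throughout the paper we fix $x$ such that
$\A(x)$ has normal crossings, and an unbalanced weight $a\in(\C^\times)^n$; see Section
\ref{UW}. The master function and the algebra of functions on its critical set are
\[
\Phi=\sum_{j\in J}a_j\log f_j,\qquad
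A=\mathcal O(U)\Big/\Big(\frac{\der\Phi}{\der t_1},\dots,\frac{\der\Phi}{\der t_k}\Big).
\]
We write $(\,,\,)$ for the Grothendieck residue form on $A$, and use the same letter for a
function and its class in $A$. Put $p_j=a_j/f_j$. The critical point equations read
\begin{equation}\label{crit}
\sum_{j\in J}p_j\otimes g_j=0\qquad\text{in } A\otimes\Cs .
\end{equation}

Let $z_1,\dots,z_n$ be the coordinates on $\C^n$ and $\der_j=\der/\der z_j$. For $S\subset J$ we
abbreviate $p_S=\prod_{j\in S}p_j$, $a_S=\prod_{j\in S}a_j$, $\der_S=\prod_{j\in S}\der_j$, and
likewise for other families indexed by elements of $J$. The \emph{potentials of first and second kind}
$P(z)$, $Q(z)$ of \cite{PV} are the sums over elementary subarrangements given by
formulas \eqref{pre} and \eqref{pot} below.

\begin{thm}[{\cite[Theorem 1.1]{PV}}]\label{main}
For all bases $I,L$ and all $j\in J$,
\begin{align}
(p_I,p_L)&=(-1)^k\,\der_I\der_LP(x),\label{mainP}\\
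(p_jp_I,p_L)&=(-1)^k\,\der_j\der_I\der_LQ(x).\label{mainQ}
\end{align}
\end{thm}

Our proof has two steps. Call a function $\varphi(z)$, holomorphic near $x$, \emph{invariant} if
$\sum_j\der_j\varphi\otimes g_j=0$. The potentials and their derivatives are invariant. To an
invariant function we assign the element
\begin{equation}\label{s}
s(\varphi)=\sum_{\text{bases } I}\frac{d_I^2}{a_I}\,\der_I\varphi(x)\,p_I\ \in A .
\end{equation}
The first step is the formula $(s(\varphi),p_I)=(-1)^k\der_I\varphi(x)$. The second step is the
pair of identities
\[
p_L=s(\der_LP),\qquad p_jp_L=s(\der_j\der_LQ),
\]
which use only \eqref{crit} and $p_jf_j=a_j$.

\begin{example}
Take the four lines of \cite{PV}, with $g_1=g_2=t_2$, $g_3=t_1$, $g_4=t_1+t_2$. Equations
\eqref{crit} are $p_3+p_4=0$ and $p_1+p_2+p_4=0$. They give
\[
p_4(f_4-f_1-f_3)+p_2(f_2-f_1)=a_1+a_2+a_3+a_4,\qquad p_4(f_4-f_3)=a_3+a_4,
\]
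and therefore
\[
1=\frac{p_4(f_4-f_1-f_3)}{a_1+a_2+a_3+a_4}
+\frac{p_2(f_2-f_1)}{a_1+a_2+a_3+a_4}\cdot\frac{p_4(f_4-f_3)}{a_3+a_4}.
\]
Multiplied by $p_1p_3$, this is the identity $p_L=s(\der_LP)$ for $L=\{1,3\}$. Its summands
come from the triangle $\{1,3,4\}$ and the trapezoid $\{1,2\}\cup\{3,4\}$.
\end{example}

\subsection{Frobenius like structures}
Potentials of families of arrangements were introduced by Varchenko \cite{V4}, who constructed them
when every $k$-element subset of $J$ is a basis. Hertling and Varchenko \cite{HV} proved, using
matroid partition, that potentials exist locally for every Frobenius like structure. Their
potential of second kind is a power series, and for arrangements they take the flatness of the
residue form as an input. The global formulas for arbitrary families, and the notion of an
elementary subarrangement, are due to \cite{PV}. For an analog in the Gaudin model see \cite{MV}.

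\subsection{Comparison with the Bethe algebra approach}
The proof in \cite{PV} starts from the theorem of \cite{V3,V5} which identifies $A$ and its
residue form with the space of singular vectors and its contravariant form. That theorem rests on
the orthogonality of Bethe vectors \cite{V2}, the cohomology of the Aomoto complex, and a
deformation to generic weights. Next, the orthogonal projection to the singular vectors is
found by a $k$-step procedure in the flag space, which is written out for $k=3$
\cite[Section 5]{PV}. Finally, matrix elements are compared with derivatives of each potential.

We use neither that theorem nor the projection formula. No flag spaces, Orlik--Solomon algebras,
or signs of permutations enter the argument, and degenerate critical points need no separate
treatment. We quote two background results, both of which also underlie \cite{PV}: the
number of critical points, and the description of the residue as a trace. They are stated in
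Section \ref{ARR}.

Several of our steps have predecessors. Lemma \ref{repr} is a case of the classical
Bergman--Weil, or Bezoutian, description of residue duality; see \cite{SS}, and see \cite{SZ} for
its use with scattering equations. The right-hand side of \eqref{CB} appears in
\cite[Section 4.1]{V2} as the pairing of two special vectors, and is identified there with the
Hessian, up to sign, on the diagonal. The shortcut is to recognize it as a Bezoutian.
Lemma \ref{dim} is a standard argument with Tutte's internal activity \cite{T,B}.
Theorem \ref{dual} is a version of the theorem of \cite{V3,V5}, whose proof also compares
dimensions. The count of degrees in Lemma \ref{deriv} is that of \cite[Section 6]{PV}. Theorem
\ref{thmP} is the counterpart in $A$ of the projection formula, which is also built block by
block. Here the whole inductive step is the Euler identity \eqref{euler}.

\subsection{Exposition of material}
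Section \ref{ARR} contains the background, and Section \ref{EA} the definition of the potentials
and their derivatives. In Section \ref{RF} we compute the residue pairing with $s(\varphi)$.
Formula \eqref{mainP} is proved in Section \ref{PT1}, and formula \eqref{mainQ} in Section \ref{PT2}.

\section{Arrangements}\label{ARR}

\subsection{Normal crossings and unbalanced weights}\label{UW}
The arrangement $\A(x)$ has \emph{normal crossings} if $\bigcap_{j\in S}H_j$ is nonempty only for
independent $S$. Then, if $\sum_{j\in C}c_jg_j=0$ is a nontrivial relation on a circuit $C$, we have
\begin{equation}\label{nc}
\sum_{j\in C}c_jf_j=\sum_{j\in C}c_jx_j\ne0 .
\end{equation}
Otherwise a common point of all but one of the $H_j$, $j\in C$, would lie on the
last one too.

Add to $\A(x)$ the hyperplane at infinity $H_\infty\subset\mathbb P^k$, with weight $-\sum_ja_j$.
An \emph{edge} is a nonempty intersection of some of these projective hyperplanes, and its weight is the
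sum of the weights of the hyperplanes containing it. An edge is \emph{dense} if the homogeneous
equations of those hyperplanes cannot be divided into two nonempty groups whose spans intersect
in zero. The weight $a$ is \emph{unbalanced} if no dense edge has weight zero.

\begin{thm}[{\cite[Section 4]{V3}}]\label{count}
For an unbalanced weight, the critical points of $\Phi$ are isolated, and the sum $\dim A$ of
their Milnor numbers equals $|\chi(U)|$.
\end{thm}

Here $\chi$ is the Euler characteristic. For generic weights this is the count of \cite{V1,OT,Si}.

\subsection{Residue}\label{RES}
We recall the standard description of the Grothendieck residue; see \cite[Chapter 5]{GH} and
\cite[Section 5]{AGV}. Let $G=(\der\Phi/\der t_i)_{i=1}^k:U\to\C^k$, and let $\Hess$ be the Jacobian
determinant of $G$. The finite set $G^{-1}(0)$, if nonempty, has a neighborhood $D$ which $G$ maps
onto a ball centered at $0$ as a finite branched covering. For $F$ holomorphic on $D$, the trace
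\[
T_F(w)=\sum_{t\in D,\ G(t)=w}\frac{F(t)}{\Hess(t)},
\]
defined for regular values $w$, extends holomorphically to the ball. Its value $T_F(0)$ is the sum
of the Grothendieck residues of $F$ at the critical points. Thus $(F_1,F_2)=T_{F_1F_2}(0)$.
The algebra $A$ is the direct sum, over the critical points, of the algebras of holomorphic germs
modulo the components of $G$.

\section{Elementary arrangements}\label{EA}

\subsection{Definition}
Let $J_1,\dots,J_h$, $h\geq0$, be disjoint subsets of $J$ with $|J_r|=\la_r+1\geq2$. Put
\[
X_0=0,\qquad X_r=\spn\{g_j: j\in J_1\cup\dots\cup J_r\}.
\]
We call $(J_1,\dots,J_h)$ a \emph{chain} with \emph{blocks} $J_r$ if for each $r$ the classes of
$g_j$, $j\in J_r$, modulo $X_{r-1}$ form a minimal dependent family. Then
$\dim X_r=\la_1+\dots+\la_r$.

An \emph{elementary subarrangement} is a chain $E=(J_1,\dots,J_m)$ with $X_m=\Cs$. This restates
\cite[Section 4.1]{PV}. The sequence of blocks is part of the data, but we also write $E$ for
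their union. Deleting one element from each block of $E$ leaves a basis. Such bases are
\emph{distinguished} for $E$.

For a subspace $X\subset\Cs$ put
\[
\al(X)=\sum_{j:\ g_j\notin X}a_j .
\]
In particular, $\al(0)$ is the sum of all the $a_j$. The next lemma shows that our denominators do
not vanish.

\begin{lem}
If $(J_1,\dots,J_h)$ is a chain and $X_h\ne\Cs$, then $\al(X_h)\ne0$.
\end{lem}

\begin{proof}
The homogeneous equations of $H_\infty$ and $H_j$ are $t_0$ and $g_j+x_jt_0$. The edge cut out
by $t_0$ and $X_h$ lies exactly on $H_\infty$ and on the $H_j$ with $g_j\in X_h$, so its weight is
$-\al(X_h)$. Each such $j$ belongs to a circuit $C\subset J_1\cup\dots\cup J_h\cup\{j\}$, since
the blocks with $j$ omitted still span $X_h$. By \eqref{nc}, the equations of $H_\infty$ and
$H_i$, $i\in C$, form a minimal dependent family. Hence no division as in Section \ref{UW}
separates $H_j$ from $H_\infty$, and the edge is dense.
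\end{proof}

\subsection{Potentials}
Let $E=(J_1,\dots,J_m)$ be elementary. Choose a basis of $\Cs$, of determinant one with respect to
$t_1,\dots,t_k$, such that each $X_h$ is spanned by an initial segment. In the induced basis of
$X_h/X_{h-1}$, the classes of $g_j$, $j\in J_h$, are the rows of a $(\la_h+1)\times\la_h$ matrix.
Let $c_j$ be the minor omitting row $j$, taken with alternating sign. Then $c_j\ne0$ and
$\sum_{j\in J_h}c_jg_j\in X_{h-1}$. The matrix of a distinguished basis $I$ is block triangular, so
\begin{equation}\label{det}
d_I^2=c_{E-I}^2 .
\end{equation}
For each $h$ choose a linear function
\[
\ell_h(z)=\sum_{j\in J_h}c_jz_j+\sum_{j\in J_1\cup\dots\cup J_{h-1}}e_{h,j}z_j
\]
which becomes zero under the substitution $z_j\mapsto g_j$. Following \cite[Sections 4.4, 4.5]{PV}, put
\begin{equation}\label{pre}
P_E=\frac{a_E}{c_E^2}\prod_{h=1}^m\frac{\ell_h^{2\la_h}}{(2\la_h)!},\qquad Q_E=P_E\log\ell_1,
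\end{equation}
\begin{equation}\label{pot}
P=\sum_E\frac{P_E}{\al(X_0)\al(X_1)\cdots\al(X_{m-1})},\qquad
Q=\sum_E\frac{Q_E}{\al(X_1)\cdots\al(X_{m-1})},
\end{equation}
where $E$ runs over all elementary subarrangements. We have $\ell_1(x)\ne0$ by \eqref{nc}.
Everything below holds for any of the choices just made and any branches of the logarithms.
Each $\ell_h$ is invariant. Hence so are $P_E$, $Q_E$, $P$, $Q$ and all their derivatives.

\subsection{Derivatives}

\begin{lem}\label{deriv}
Let $I,L$ be bases. If both are distinguished for $E$, then
\begin{equation}\label{dP}
\der_I\der_LP_E=\frac{a_E}{c_{E-I}\,c_{E-L}},
\end{equation}
and otherwise $\der_I\der_LP_E=0$. In either case, for all $j\in J$,
\begin{equation}\label{dQ}
\der_j\der_I\der_LQ_E=\frac{\der_j\ell_1}{\ell_1}\,\der_I\der_LP_E .
\end{equation}
\end{lem}

\begin{proof}
We may assume $I\cup L\subset E$, since otherwise all these derivatives vanish. Regard $P_E$ and
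$Q_E$ as products of $m$ factors, the $h$-th being a function of $\ell_h$, and apply
$\der_I\der_L$ by the Leibniz rule. Consider a nonzero term, and let $2\leq h\leq m$.
A basis has at most $\dim X_{h-1}$ elements in $J_1\cup\dots\cup J_{h-1}$. So each of $I,L$ has at
least $\la_h+\dots+\la_m$ elements in $J_h\cup\dots\cup J_m$. The corresponding differentiations
must fall on the factors $h,\dots,m$, because the earlier factors do not contain these variables.
But the factors $h,\dots,m$ are polynomials of total degree $2(\la_h+\dots+\la_m)$. Hence both
bounds are attained, and no other differentiation falls on these factors.

Since this holds for all $h$, there are no nonzero terms unless $I$ and $L$ are distinguished.
If they are, then each $\der_i$ with $i\in J_h$ falls on the $h$-th factor and acts as
$c_i\,d/d\ell_h$. This gives $\der_I\der_LP_E=a_Ec_Ic_L/c_E^2$, which is \eqref{dP}.
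The $N$-th derivative of $y^N\log y/N!$ is $\log y+\mathrm{const}$, so
$\der_I\der_LQ_E=(\log\ell_1+\mathrm{const})\,\der_I\der_LP_E$. Applying $\der_j$ gives \eqref{dQ}.
\end{proof}

\section{Reproducing formula}\label{RF}

\subsection{The Bezoutian}

\begin{lem}\label{repr}
For every $F\in A$,
\begin{equation}\label{rep}
F=(-1)^k\sum_{\text{\rm bases } I}\frac{d_I^2}{a_I}\,(F,p_I)\,p_I .
\end{equation}
\end{lem}

\begin{proof}
We may assume $A\ne0$. Let $b_j$ be the column $(b_j^i)_{i=1}^k$. For $t,u\in U$ consider the
$k\times k$ matrix
\[
B(t,u)=\sum_{j\in J}\frac{a_j\,b_jb_j^{T}}{f_j(t)f_j(u)} .
\]
Since $G=\sum_ja_jb_j/f_j$, we have $G(u)-G(t)=B(t,u)(t-u)$. Hence $\det B(t,u)=0$ if $G(t)=G(u)$
and $t\ne u$, while $\det B(u,u)=(-1)^k\Hess(u)$. By the Cauchy--Binet formula,
\begin{equation}\label{CB}
\det B(t,u)=\sum_I\frac{d_I^2}{a_I}\,p_I(t)\,p_I(u).
\end{equation}
Let $F\in\mathcal O(U)$, and let $u\in D$ be such that $G(u)$ is a regular value of $G|_D$. Then
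\[
(-1)^kF(u)=\sum_{t\in D,\ G(t)=G(u)}\frac{F(t)\det B(t,u)}{\Hess(t)}
=\sum_I\frac{d_I^2}{a_I}\,T_{Fp_I}(G(u))\,p_I(u).
\]
Such $u$ are dense in $D$, so the two outer expressions agree on all of $D$. Modulo the
components of $G$, the function $T_{Fp_I}\circ G$ is the constant $T_{Fp_I}(0)=(F,p_I)$.
\end{proof}

\subsection{Linear relations}
Let $R$ be the quotient of $\C[y_1,\dots,y_n]$ by the ideal generated by the $k$ components of
$\sum_jy_j\otimes g_j$. Let $W\subset R$ be the span of the monomials $y_I$, where $I$ is a basis.

\begin{lem}\label{dim}
We have $\dim W\leq|\chi(U)|$.
\end{lem}

\begin{proof}
By inclusion--exclusion, $\chi(U)=\sum_S(-1)^{|S|}$, the sum over independent sets $S$. Call $i\in J$
\emph{active} for $S$ if $g_i$ does not lie in
\[
V_i(S)=\spn\big(\{g_j: j<i\}\cup\{g_j: j\in S,\ j>i\}\big).
\]
If $i$ is the largest active index for $S$, then adding $i$ to $S$, or removing it if it is
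present, gives an independent set with the same largest active index. Thus the sets with an
active index cancel in pairs. If $S$ is not a basis, then the least $i$ with
$g_i\notin\spn\{g_j:j\in S\}$ is active. So $|\chi(U)|$ is the number of bases with no active index.

The monomials of these bases span $W$. Indeed, let $i$ be active for a basis $I$. Then $i\in I$, and
$V_i(I)$ is the hyperplane spanned by $g_j$, $j\in I-\{i\}$. Reducing $\sum_jy_j\otimes g_j=0$
modulo $V_i(I)$, we express $y_i$ through the $y_j$ with $j>i$ and $g_j\notin V_i(I)$.
This expresses $y_I$ through monomials of bases with a larger sum of elements, and we may iterate.
\end{proof}

\subsection{Pairing with invariant functions}

\begin{thm}\label{dual}
For every invariant function $\varphi$ and every basis $L$,
\[
(s(\varphi),p_L)=(-1)^k\,\der_L\varphi(x).
\]
\end{thm}

\begin{proof}
By \eqref{crit} there is a linear map $W\to A$ with $y_I\mapsto p_I$. It is onto by Lemma
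\ref{repr}, hence bijective by Lemma \ref{dim} and Theorem \ref{count}. Since $\varphi$ is
invariant, $q(y)\mapsto (q(\der)\varphi)(x)$ is a well-defined linear function on $R$.
So there is a linear function on $A$ sending $p_I$ to $\der_I\varphi(x)$ for every basis $I$.
Apply it to \eqref{rep} with $F=p_L$.
\end{proof}

\section{Potential of first kind}\label{PT1}

\subsection{Decomposition of the unit}
Fix a basis $L$ and write $g_j=\sum_{l\in L}\beta_{jl}g_l$ for $j\in J$. Then \eqref{crit} becomes
\begin{equation}\label{critL}
\sum_{j\in J}\beta_{jl}\,p_j=0,\qquad l\in L .
\end{equation}
Call a chain \emph{adapted} if each block $J_r$ has exactly one element $j_r$ outside $L$. An
elementary subarrangement is adapted if and only if $L$ is distinguished for it. For an adapted
chain put
\[
\theta_r=\frac{p_{j_r}}{c_{j_r}}\sum_{i\in J_r}c_if_i\ \in A,
\]
where the $c_i$ are nonzero numbers with $\sum_{i\in J_r}c_ig_i\in X_{r-1}$. These numbers are unique
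up to a common factor, so $\theta_r$ depends only on $J_1,\dots,J_r$.

\begin{lem}\label{step}
Let $(J_1,\dots,J_h)$, $h\geq0$, be an adapted chain. The assignment $J_{h+1}\mapsto j_{h+1}$ is
a bijection from its adapted extensions by one block to the set of $j\notin L$ with
$g_j\notin X_h$. Summing over these extensions, we have
\begin{equation}\label{euler}
\sum_{J_{h+1}}\theta_{h+1}=\al(X_h).
\end{equation}
\end{lem}

\begin{proof}
Let $L'=L-(J_1\cup\dots\cup J_h)$. The $g_l$, $l\in L-L'$, form a basis of $X_h$, so the $g_l$,
$l\in L'$, form a basis modulo $X_h$. A new block cannot contain an index $j$ with
$g_j\in X_h$. For $j\notin L$ with $g_j\notin X_h$, the set $L'\cup\{j\}$ has exactly one minimal
dependent subset modulo $X_h$, namely $J_{h+1}=\{j\}\cup\{l\in L':\beta_{jl}\ne0\}$. This gives the
bijection, and
\[
\theta_{h+1}=p_j\Big(f_j-\sum_{l\in L'}\beta_{jl}f_l\Big).
\]
The right-hand side vanishes for $j\in L'$, so we may sum it over all $j$ with $g_j\notin X_h$.
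Since $p_jf_j=a_j$, and $\beta_{jl}=0$ when $g_j\in X_h$ and $l\in L'$, the sum equals
\[
\al(X_h)-\sum_{l\in L'}f_l\sum_{j\in J}\beta_{jl}\,p_j .
\]
The inner sums vanish by \eqref{critL}.
\end{proof}

\begin{cor}\label{unit}
For every adapted chain $(J_1,\dots,J_h)$, $h\geq0$,
\[
\sum_E\ \prod_{r=h+1}^m\frac{\theta_r}{\al(X_{r-1})}=1,
\]
where $E=(J_1,\dots,J_m)$ runs over the adapted elementary subarrangements beginning with this chain.
\end{cor}

\begin{proof}
Use descending induction on $\dim X_h$. If $X_h=\Cs$, the sum consists of one empty product.
Otherwise, group the terms by $J_{h+1}$ and apply the induction hypothesis and \eqref{euler}.
\end{proof}

\subsection{Proof of formula (\ref{mainP})}

\begin{lem}\label{sE}
If $E$ is adapted, then $s(\der_LP_E)=p_L\,\theta_1\cdots\theta_m$. Otherwise $s(\der_LP_E)=0$.
\end{lem}

\begin{proof}
The second statement follows from Lemma \ref{deriv}. Let $E$ be adapted. By the same lemma, only
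distinguished bases $I$ contribute to \eqref{s}. Using \eqref{det}, \eqref{dP} and $a_i=p_if_i$, we get
\[
s(\der_LP_E)=\sum_I\frac{c_{E-I}\,a_{E-I}}{c_{E-L}}\,p_I
=\frac{p_E}{c_{E-L}}\sum_Ic_{E-I}f_{E-I}
=\frac{p_E}{c_{E-L}}\prod_{h=1}^m\sum_{i\in J_h}c_if_i .
\]
This is $p_L\,\theta_1\cdots\theta_m$, because $E-L=\{j_1,\dots,j_m\}$.
\end{proof}

\begin{thm}\label{thmP}
For every basis $L$ we have $s(\der_LP)=p_L$.
\end{thm}

\begin{proof}
By \eqref{pot} and Lemma \ref{sE}, this is Corollary \ref{unit} for the empty chain, multiplied
by $p_L$.
\end{proof}

Pairing with $p_I$ and applying Theorem \ref{dual} to $\varphi=\der_LP$, we obtain \eqref{mainP}.

\section{Potential of second kind}\label{PT2}

\begin{thm}\label{thmQ}
For every basis $L$ and every $j\in J$ we have $s(\der_j\der_LQ)=p_jp_L$.
\end{thm}

\begin{proof}
For $l\in L$ we have $p_l=-\sum_{j\notin L}\beta_{jl}p_j$ by \eqref{critL}, and
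$\der_lQ=-\sum_{j\notin L}\beta_{jl}\der_jQ$ by invariance. So we may assume $j\notin L$.
By \eqref{dQ} and Lemma \ref{sE},
\[
s(\der_j\der_LQ)=p_L\sum_{E\text{ adapted}}\frac{\der_j\ell_1}{\ell_1(x)}\,\theta_1
\prod_{r=2}^m\frac{\theta_r}{\al(X_{r-1})} .
\]
We have $\der_j\ell_1=0$ unless $j\in J_1$, that is, unless $j_1=j$. By Lemma \ref{step} with
$h=0$, there is exactly one adapted first block $J_1$ with $j_1=j$. For every $E$ beginning with
this block, $\der_j\ell_1=c_j$, and $\theta_1=p_j\ell_1(x)/c_j$ by \eqref{nc}. Hence the factor in
front of the product is $p_j$. The products add up to $1$ by Corollary \ref{unit} for the chain $(J_1)$.
\end{proof}

Since $(p_jp_I,p_L)=(p_jp_L,p_I)$, Theorem \ref{dual} for $\varphi=\der_j\der_LQ$ now gives
\eqref{mainQ}. This completes the proof of Theorem \ref{main}.

\end{document}
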